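\documentclass[twocolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Elow}{E_{\rm low}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Exact large-scale portfolio optimization with constraint-conserving variational annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational neural annealing was recently applied to mixed-integer portfolios of about 2,000 assets. It gave near-optimal solutions and an annealing time fitted to a power of the number $N$ of assets, but it carried no guarantee and often violated the constraints. We give a variational annealing algorithm whose performance can be proved. Its autoregressive ansatz satisfies budget, transaction-cost and turnover constraints in every sample. For diversified portfolios with $r$ risk factors and independently disordered returns, $O(\log N)$ temperatures and $O(r\log^3N)$ parameter updates suffice with high probability. For fixed $r$, the trained model gives the exact optimum probability at least $N^{-o(1)}$. The optimum is found and certified in polynomial time, with an exponent independent of $r$. For the penalized Hamiltonian of the earlier study, the time is $N^{1+o(1)}$. For arbitrary returns we obtain a certified gap $O(r/N^2)$ in polynomial time, and show that improving it by more than a constant factor is NP-hard.
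\end{abstract}
\maketitle

\section{Introduction}

Many discrete optimization problems amount to finding the ground state of a disordered spin system. Portfolio selection is one of them. The mean-variance problem~\cite{markowitz} is convex, but round lots, fixed transaction costs and limits on trading turn it into an NP-hard mixed-integer nonlinear program (MINLP).

Variational neural annealing (VNA) trains an autoregressive model on the variational free energy while the temperature is lowered~\cite{van,vna}. Ranabhat \textit{et al.}~\cite{source} applied it to portfolios of up to 2,008 stocks and obtained solutions comparable to those of a commercial solver. Their fits suggest an annealing time $\tau_a\sim N^{0.58\pm0.08}$ and a relative residual energy proportional to $\tau_a^{-1.43}$. The distance to the true optimum was not bounded. Constraints were imposed by penalties, and on the largest index the fraction of valid samples fell to $0.129\%$, with none at all in some months.

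Part of what is needed for a theory already exists. Symmetric tensor networks can encode integer constraints exactly~\cite{symtn,constn}. Certain entropy-regularized samplers have benign training landscapes~\cite{caramanis}, although sampling from them is not efficient in general. In mathematical programming, the Shapley--Folkman lemma bounds the error made by convexifying each asset separately~\cite{aubin,moehle,dubois}. With coupling constraints and positions of size $1/N$, the error or the constraint violation is of order $1/N$. Without coupling constraints, Bonnans \textit{et al.}~\cite{bonnans} proved a gap $O(r/N^2)$ for a smooth function of $r$ aggregates.

Algorithms that reach arbitrary accuracy in low-rank problems have running times whose exponent grows with the rank~\cite{bienstock,dadush}. Randomness can make exact optimization easy, as is known for linear integer programs~\cite{beier,dey,borst} and for banded quadratic programs with indicators~\cite{fattahi}. For random linear integer programs, the known bounds on branch-and-bound trees have an exponent that grows with the number of constraints~\cite{dey,borst}.

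In this article we construct a variational annealing algorithm for the portfolio MINLP and prove three results. First, for disordered returns and fixed $r$, the number of training steps is polylogarithmic in $N$. Second, the algorithm then finds and certifies the exact optimum, in a time whose exponent does not depend on $r$. Third, for arbitrary returns it attains the gap $O(r/N^2)$ under hard constraints, and this order is optimal in polynomial time. To our knowledge, none of these guarantees was known. The mechanism is that only a few assets are thermally active at low temperature, and that conserved quantities cannot make them fluctuate coherently. Listing the solutions of small reduced cost, and counting near-ties uniformly over the multipliers, are ideas that we take from Refs.~\cite{dey,borst}.

Section~\ref{sec:po} formulates the problem and Sec.~\ref{sec:methods} describes the algorithm. Section~\ref{sec:results} gives the results, and Sec.~\ref{sec:conc} discusses their limits. The supporting lemmas are proved in the appendices. We report no simulations.

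\section{Portfolio Optimization Formulation}\label{sec:po}

Each of $N$ assets takes a position $x_i$ from a set $X_i$ with at most $q\ge2$ elements. We minimize
\begin{equation}\label{eq:H}
H(\x)=\sum_i h_i(x_i)+\Phi(\phi(\x)),\quad \phi(\x)=\sum_i\phi_i(x_i).
\end{equation}
The local energies $h_i$ are arbitrary and the exposures $\phi_i$ take values in $\mathbb R^r$. The function $\Phi$ is convex with an $L$-Lipschitz gradient. With $|\cdot|$ the Euclidean norm, let $s>0$ bound all differences $|\phi_i(v)-\phi_i(v')|$. The natural energy unit is
\begin{equation}
\varepsilon=Ls^2.
\end{equation}

For the Markowitz objective $-\bm\mu^T\x+\rho\,\x^T\mathbf C\x$ with $\mathbf C=\mathbf F^T\mathbf F$, take $h_i=-\mu_ix_i$, $\phi(\x)=\mathbf F\x$ and $\Phi(z)=\rho|z|^2$. An additional diagonal part of $\mathbf C$ can be absorbed in the $h_i$. A sample covariance over five years of monthly data, the window used in Ref.~\cite{source}, has rank at most 60 however large $N$ is.

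\subsection{Transaction Costs and Other Constraints}

We express hard constraints through $m$ integer \emph{charges},
\begin{equation}
a(\x)=\sum_i a_i(x_i)\in\mathbb Z^m,\quad \|a_i(v)-a_i(v')\|_\infty\le\Delta .
\end{equation}
A portfolio is \emph{admissible} if $a(\x)$ lies in a given set $B$, which may be arbitrary. The admissible portfolios, assumed to exist, split into \emph{sectors} $S=\{\x:a(\x)=b\}$ with $b\in B$. There are at most $W=(N\Delta+1)^m$ nonempty sectors.

For example, let $x_i=k_i\delta$ with $k_i\in\{0,\dots,q-1\}$. Let the previous and benchmark portfolios hold integer numbers $k_i'$ and $\tilde k_i$ of lots, and set
\begin{equation}
a_i=\big(k_i,\ |k_i-k_i'|,\ \mathbf 1[k_i\ne k_i'],\ |k_i-\tilde k_i|\big).
\end{equation}
If the totals are $A_1,\dots,A_4$, the capital spent is $\delta A_1+\gamma_v\delta A_2+\gamma_fA_3$, where $\gamma_v$ is the proportional cost rate and $\gamma_f$ the fixed cost per trade. The total fixed cost is $\gamma_fA_3$ and the turnover is $\delta A_4$. Any budget tolerance and any limits on these quantities define a set $B$, with $m=4$ and $\Delta=q-1$. The volatility limit is treated in Sec.~\ref{sec:vol}.

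The penalized Hamiltonian of Ref.~\cite{source} is the case $m=0$. Append the capital spent, the fixed cost and the turnover to $\phi$ as three real coordinates. Each penalty in Eqs.~(6)--(9) of that work is a multiple of the squared distance to a convex set, so it can be included in $\Phi$. In this case the previous and benchmark portfolios need not lie on the grid.

\subsection{The Large-portfolio Regime}\label{sec:regime}

We keep $q$, $m$, $\Delta$ and $L$ fixed, and take $s=s_0/N$ with $s_0$ fixed. We also assume a fixed bound
\begin{equation}
\Omega\ge\max H-\min H+Ls_0^2/2 .
\end{equation}
These conditions hold for a diversified portfolio with bounded returns and volatilities, in which $\delta$ and $\gamma_f$ are of order $1/N$. The dimension may be anywhere in $1\le r\le N$. We assume that $\Phi$ and $\nabla\Phi$ cost $O(r)$ operations, as in the examples. Constants in $O(\cdot)$ depend only on the fixed parameters, never on $N$ or $r$.

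We call the returns \emph{disordered} if the functions $h_i$ are random and independent, and each difference $h_i(v)-h_i(v')$ with $v\ne v'$ has a density at most $N/\eta_0$, for a fixed $\eta_0>0$. All other data are deterministic. This holds when $\delta=\Theta(1/N)$ and each $\mu_i$ is an arbitrary bounded number plus independent uniform noise of any fixed width.

\section{Methods}\label{sec:methods}

We anneal each nonempty sector $S$ separately and keep the best result. The variational parameter is a target exposure $y\in\mathbb R^r$. It defines the field $\lambda=\nabla\Phi(y)$, the effective energies
\begin{equation}\label{eq:e}
e_i(v)=h_i(v)+\lambda\cdot\phi_i(v),\qquad \ell(\x)=\sum_ie_i(x_i),
\end{equation}
and the ansatz $P(\x)\propto e^{-\ell(\x)/T}$ on $S$. Angle brackets denote averages under $P$.

The ansatz is a recurrent model whose hidden state is the running charge $c_i=c_{i-1}+a_i(x_i)$, with $c_0=0$. Put $Z_{N+1}(c)=\mathbf 1[c=b]$ and
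\begin{equation}\label{eq:Z}
Z_i(c)=\sum_{v\in X_i}e^{-e_i(v)/T}Z_{i+1}(c+a_i(v)).
\end{equation}
The conditional probabilities are then
\begin{equation}
P(x_i|x_1,\dots,x_{i-1})=\frac{e^{-e_i(x_i)/T}Z_{i+1}(c_i)}{Z_i(c_{i-1})}.
\end{equation}
A choice that cannot be completed within $S$ has probability zero, so every sample is admissible. This is the charge bookkeeping of Refs.~\cite{symtn,constn}. The hidden state takes at most $W$ values at each site. One forward and one backward pass therefore give $\bar\phi=\langle\phi\rangle$ in $O(N(W+r))$ operations. Throughout, we count arithmetic operations and exponentials.

Training starts from $y=\phi(\x)$ for any $\x\in S$. The temperature is halved at each annealing step. At each temperature we repeat the update
\begin{equation}\label{eq:update}
y\leftarrow y+(\bar\phi-y)/\kappa ,
\end{equation}
where $\kappa\ge1$ is specified below. For $\Phi=\rho|z|^2$, this is a natural-gradient step on the variational free energy with the self-interaction term $\rho\operatorname{tr}\Cov\phi$ removed. For general $\Phi$ it is a generalized conditional gradient step~\cite{bach}.

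The model also supplies a certificate. Define
\begin{align}
u(\x)&=\ell(\x)-\min_S\ell,\\
\Elow&=\min_S\ell+\Phi(y)-\lambda\cdot y .
\end{align}
The minimum is computed by the zero-temperature form of Eq.~(\ref{eq:Z}). Convexity and smoothness of $\Phi$ give, for every $\x\in S$,
\begin{equation}\label{eq:cert}
0\le H(\x)-\Elow-u(\x)\le\tfrac L2|\phi(\x)-y|^2 .
\end{equation}
Hence $\Elow$ is a lower bound on the optimum of the sector, whether or not training has converged.

\section{Results}\label{sec:results}

\subsection{Convergence at a Fixed Temperature}

The analysis uses three constants that depend only on the charges:
\begin{gather}
t=(2\Delta+1)^m,\qquad g=(2m\Delta+1)^m,\nonumber\\
K=2+16t^2g^2\,[1+\ln(2t^{m+1})].
\end{gather}
For $m=0$ one may take $t=g=K=1$.

The difficulty of an instance is measured by its \emph{crowding} $n(w)$. This is the largest number of assets $i$ having some difference $e_i(v)-e_i(v')$, $v\neq v'$, in one closed interval of length $w$. The maximum runs over all such intervals and all $\lambda\in\mathbb R^r$ in Eq.~(\ref{eq:e}). Crowding does not depend on the sector. Splitting an interval in two shows that $n(2w)\le2n(w)$.

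\begin{proposition}\label{prop}
Let $T>0$ and $R\ge5tq[g+n(2gT)]$, and put
\[
\kappa=1+K\varepsilon R/T,\qquad \Gamma=R(2T+K\varepsilon).
\]
Start from any $y$ in the convex hull of $\phi(S)$ and apply Eq.~(\ref{eq:update}) at least $\kappa\ln[2\kappa(\Omega/T+N\ln q)]$ times. Then:
\begin{enumerate}
\item[(a)] $\langle H\rangle-\Elow\le\Gamma$.
\item[(b)] The Kullback--Leibler divergence of $P$ from the Boltzmann distribution $P_B\propto e^{-H/T}$ on $S$ satisfies ${\rm KL}(P\|P_B)\le\kappa-1$.
\item[(c)] Every ground state of $H$ in $S$ has $u\le\Gamma$. Every $\x\in S$ with $u(\x)\le\Gamma$ has $P(\x)\ge e^{-R(3+K\varepsilon/T)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix any $\lambda$. Let $\x^0$ minimize $\ell$ on $S$, and let $\dist$ be the Hamming distance. Lemma~\ref{lem:count} states that
\begin{equation}\label{eq:count}
\sum_{\x\in S}e^{\dist(\x,\x^0)-u(\x)/2T}\le e^R .
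\end{equation}
Thus $\tilde Z=\sum_Se^{-u/T}$ lies between $1$ and $e^R$. The left side of Eq.~(\ref{eq:count}) equals $\tilde Z\langle e^{\dist(\x,\x^0)+u/2T}\rangle$, so Jensen's inequality gives
\begin{equation}\label{eq:active}
\langle\dist(\x,\x^0)\rangle+\langle u\rangle/2T\le R .
\end{equation}
Two independent samples $\x,\x'$ therefore differ in at most $2R$ assets on average. By Lemma~\ref{lem:fluct},
\begin{equation}\label{eq:var}
\operatorname{tr}\Cov\phi=\tfrac12\langle|\phi(\x)-\phi(\x')|^2\rangle\le Ks^2R .
\end{equation}
This holds for every $\lambda$, so Lemma~\ref{lem:train} applies with $\beta=Ks^2R/T$. After the stated number of updates it gives $|\bar\phi-y|^2\le Ks^2R$. Together with Eq.~(\ref{eq:var}),
\begin{equation}\label{eq:quad}
\tfrac L2\langle|\phi-y|^2\rangle\le K\varepsilon R .
\end{equation}
Averaging Eq.~(\ref{eq:cert}) and using Eqs.~(\ref{eq:active}) and (\ref{eq:quad}) proves (a).

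For (b), note that $\ln P=-u/T-\ln\tilde Z$. By Eq.~(\ref{eq:cert}), $\sum_Se^{-H/T}\le e^{-\Elow/T}\tilde Z$. Hence
\[
T\,{\rm KL}(P\|P_B)\le\langle H-\Elow-u\rangle\le K\varepsilon R .
\]
For (c), a ground state $\x^*$ obeys $\Elow+u(\x^*)\le H(\x^*)\le\langle H\rangle$, so $u(\x^*)\le\Gamma$ by (a). Finally, $P=e^{-u/T}/\tilde Z\ge e^{-\Gamma/T-R}$ whenever $u\le\Gamma$.
\end{proof}

\subsection{Annealing Time and Exact Ground States}

For $N\ge16$, write
\begin{equation}
\nu=r\ln N/\ln\ln N .
\end{equation}

\begin{theorem}\label{thm:main}
Assume the regime of Sec.~\ref{sec:regime} with disordered returns. There is an explicit $R_0=O(\nu)$ with the following property. Anneal through the temperatures $T_j=2^j\varepsilon$ for $j=J,\dots,1,0$, where $J=\lceil\log_2(\Omega/\varepsilon)\rceil=O(\log N)$. At each one, make $O(\nu\log N)$ updates with $\kappa=1+KR_0$. With probability at least $1-1/N$ over the returns, the following hold in all sectors at once.
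\begin{enumerate}
\item[(a)] At the end of stage $j$,
\[
\langle H\rangle-\Elow\le(K+2)\,4^jR_0\varepsilon ,
\]
and ${\rm KL}(P\|P_B)\le KR_0$. The final residual energy is $O(\nu/N^2)$.
\item[(b)] The final model gives each ground state of its sector probability at least $e^{-(K+3)R_0}$.
\item[(c)] An optimal admissible portfolio is found and certified in a total of
\[
O\big(NW[(W+r)\nu\log^2N+re^{(K+3)R_0}]\big)
\]
operations.
\end{enumerate}
For fixed $r$, the probability in (b) is at least $N^{-o(1)}$ and the cost in (c) is $N^{2m+1+o(1)}$.
\end{theorem}

\begin{proof}
Put $w=2g\varepsilon$ and $C_1=\max(1,2gLs_0^2/\eta_0)$. A difference of local energies falls in a given interval of length $w$ with probability at most $p=C_1/N$. Let $k=\lceil9q^2C_1\nu\rceil$. Lemma~\ref{lem:crowd} gives
\[
\Pr[n(w)\ge k]\le\nu^{-k}N^{r+1}.
\]
Since $\nu\ge\sqrt{\ln N}$ and $k\ge6\nu$, we have $\nu^{-k}\le N^{-3r}$. The probability is therefore at most $1/N$.

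Suppose that $n(w)<k$, and set $R_0=5tq(g+k)$. Then $n(2gT_j)\le2^jk$, so Proposition~\ref{prop} applies at stage $j$ with $R=2^jR_0$. The value $\kappa=1+KR_0$ is the same at every stage, and the required number of updates is $O(\nu\log N)$. The updates keep $y$ in the convex hull of $\phi(S)$. This proves (a) and (b).

For (c), list all $\x\in S$ with $u(\x)\le\Gamma=(K+2)R_0\varepsilon$. By Proposition~\ref{prop}(c), the list contains every ground state and has at most $e^{(K+3)R_0}$ entries. It can be generated by depth-first search, discarding a prefix when its best completion has $u>\Gamma$. The zero-temperature table gives that best completion exactly, so each entry costs $O(Nr)$ operations, including the evaluation of $H$.

The best entry has $H\le\Elow+\Gamma$, which can be checked directly. By Eq.~(\ref{eq:cert}), every unlisted portfolio in $S$ has $H>\Elow+\Gamma$. This certifies optimality in the sector. Adding the cost of training and summing over at most $W$ sectors proves (c). For fixed $r$, $e^{O(\nu)}=N^{O(1/\ln\ln N)}$.
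\end{proof}

For $m=0$, the theorem yields the exact ground state of the penalized Hamiltonian of Ref.~\cite{source} in $N^{1+o(1)}$ operations. Table~\ref{tab} compares the conclusions of the two works. Proposition~\ref{prop} allows any starting point, so the last stage alone, with $O(\nu\log N)$ updates, already gives (b) and (c). The full schedule shows in addition that the model stays within $O(\nu)$ nats of equilibrium at each temperature.

\begin{table*}
\caption{The numerical findings of Ref.~\cite{source} and the bounds of Theorem~\ref{thm:main} for fixed $r$. The two columns concern different autoregressive models, and the bounds assume the regime of Sec.~\ref{sec:regime} with disordered returns.}
\label{tab}
\begin{tabular}{|l|l|l|}\hline
 & Ref.~\cite{source} (measured) & This work (proved)\\ \hline
Annealing steps & $N^{0.58\pm0.08}$ & $O(\log N)$, with $O(\log^3N)$ updates in total\\ \hline
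Residual energy & $\propto\tau_a^{-1.43}$ & bound falls by a factor of 4 per step\\ \hline
Valid samples & down to $0.129\%$, or none & all; $1-o(1)$ under a volatility limit (Corollary~\ref{cor})\\ \hline
Final solution & near-optimal, no certificate & exact ground state, certified\\ \hline
\end{tabular}
\end{table*}

\subsection{The Volatility Limit}\label{sec:vol}

The constraint $|\mathbf F\x|\le V$ is not a condition on integer charges. It can still be met exactly if we compete against a slightly smaller limit. Let $H_0$ be the Markowitz objective with $\mathbf C=\mathbf F^T\mathbf F$, and let $\Omega_0>0$ be a fixed bound on its range. Fix a margin $0<\zeta<V$ and set
\begin{equation}
H=H_0+\frac{2\Omega_0}{\zeta^2}\max(0,|\mathbf F\x|-V+\zeta)^2 .
\end{equation}
This Hamiltonian is again in the regime of Sec.~\ref{sec:regime}, with constants that depend on $\zeta$.

\begin{corollary}\label{cor}
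Suppose that some admissible portfolio has volatility at most $V-\zeta$, and let $\x^\dagger$ minimize $H_0$ among such portfolios. On the event of Theorem~\ref{thm:main}, the output $\x^*$ is admissible, has volatility at most $V$, and satisfies $H_0(\x^*)\le H_0(\x^\dagger)$. In its sector, a fraction $1-O(\nu/N^2)$ of the samples satisfies all constraints.
\end{corollary}

\begin{proof}
If $|\mathbf F\x|>V$, then $H(\x)>H_0(\x)+2\Omega_0\ge H(\x^\dagger)+\Omega_0$. So the ground state respects the limit, and $H_0(\x^*)\le H(\x^*)\le H(\x^\dagger)=H_0(\x^\dagger)$. In its sector $\Elow\le H(\x^\dagger)$, so a violating sample has $H-\Elow>\Omega_0$. Markov's inequality and Theorem~\ref{thm:main}(a) finish the proof.
\end{proof}

\subsection{Arbitrary Returns}

If the returns are not disordered, the algorithm can supply a weak random field itself.

\begin{theorem}\label{thm:worst}
In the regime of Sec.~\ref{sec:regime}, let the $h_i$ be arbitrary. A randomized run with $O(rN^3\log^2N)$ updates per sector returns an admissible portfolio and a valid lower bound on the optimum. With probability at least $1/4$, their energies differ by $O(r\varepsilon)=O(r/N^2)$.
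\end{theorem}

\begin{proof}
Add to each $h_i(v)$ an independent variable, uniform on $[0,\eta]$ with $\eta=\varepsilon/N$. The new Hamiltonian $H'$ satisfies $H\le H'\le H+\varepsilon$. Put $p=(9q^2N)^{-2}$, $w=\eta p$ and $k=4(r+1)$. Lemma~\ref{lem:crowd} gives
\[
\Pr[n(w)\ge k]\le p^{k/2-r-1}=p^{r+1}\le1/2 .
\]
Suppose that $n(w)<k$, and anneal $H'$ down to $T=w/2g$ through $O(\log N)$ temperatures. Proposition~\ref{prop} applies at the last one with $R=5tq(g+k)=O(r)$. It gives $\kappa=O(rN^3)$ and $\Gamma\le(K+1)R\varepsilon$. The same $\kappa$ serves at the earlier temperatures, as in Theorem~\ref{thm:main}.

Draw a sample in the sector with the smallest $\Elow$. The number $\Elow-\varepsilon$ is a lower bound on $H$ over all admissible portfolios. By Markov's inequality, the sample has $H\le\Elow+2\Gamma$ with probability at least $1/2$.
\end{proof}

The gap can be checked, so repeated runs attain it in expected polynomial time.

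Convexifying the assets separately cannot certify such a gap. Give $N-1$ assets the positions $\{0,2\delta\}$ and zero return. Give the last asset the positions $\{0,\delta\}$ and return $-1$. Take $\Phi=0$ and require an odd total of about $N$ lots. Every admissible portfolio has energy $\delta=\Theta(1/N)$, while the convexified problem has value $0$.

The order in Theorem~\ref{thm:worst} cannot be improved when $r$ grows as a power of $N$. The reduction is a simple one, in the spirit of the hardness results for discrepancy~\cite{charikar}.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that, for every fixed integer $\gamma\ge1$, it is NP-hard to find an admissible portfolio within $cr\varepsilon$ of the optimum. This holds for Markowitz instances with $N=4r^\gamma$, $q=2$ and only a budget constraint.
\end{theorem}

\begin{proof}
For some $c_0>0$, approximating the maximum cut within a factor $1-c_0$ is NP-hard on graphs of maximum degree three~\cite{alimonti}. Take such a graph with $r$ edges and no isolated vertices, so that it has at most $2r$ vertices. Use one asset per vertex, and add riskless assets of zero return until there are $N$. Let $x_i\in\{0,\delta\}$ with $\delta=2/N$, and require $\sum_ix_i=1$. The added assets can complete any choice on the vertices.

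Give each edge $ij$ the factor $x_i+x_j$, and set $\rho=1$ and $\mu_i=2\delta\deg(i)$. Then
\[
H=\sum_{ij}\big[(x_i+x_j-\delta)^2-\delta^2\big]=-\delta^2\,{\rm cut}(\x).
\]
Here $L=2$ and $s^2=3\delta^2$, so $\varepsilon=6\delta^2$. An energy error $cr\varepsilon$ loses at most $6cr$ edges. The maximum cut has at least $r/2$ edges, so $c=c_0/12$ suffices.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that variational annealing, with an ansatz built on the conserved charges, solves large disordered portfolio problems exactly. For a fixed number of factors it needs polylogarithmically many updates, and its output comes with a proof of optimality. Without disorder it attains the gap $O(r/N^2)$, the best order possible in polynomial time unless ${\rm NP}\subseteq{\rm BPP}$.

The results have limits. They concern the ansatz of Sec.~\ref{sec:methods}, and do not establish the behavior of the generic recurrent network trained in Ref.~\cite{source}. They assume a bounded number of positions per asset, and the volatility limit requires a margin. They are also asymptotic. The constants for $m=4$, and the factor $e^{O(\nu)}$ at $r\approx60$, are far too large to predict running times at $N\approx2000$. We therefore make no claim about wall-clock speed against commercial solvers.

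The certificate in Eq.~(\ref{eq:cert}) involves none of these constants, and it can bound the error of any solver's output at any size. Natural next steps are to measure that gap on market data, and to replace the table in Eq.~(\ref{eq:Z}) by a learned approximation.

\appendix

\section{Counting thermal excitations}

We use the following \emph{block property}, familiar from integer programming~\cite{ehk}. Any list of vectors in $\mathbb Z^m$ with sum zero and sup-norms at most $\Delta$ splits into zero-sum blocks of at most $g$ vectors. Indeed, by the Steinitz lemma~\cite{grinberg}, the list can be ordered so that all partial sums have sup-norm at most $m\Delta$. They then take at most $g$ values. If the list is longer than $g$, two of the partial sums with indices $0,\dots,g$ agree. Remove the segment between them and repeat.

\begin{lemma}\label{lem:count}
If $R\ge5tq[g+n(2gT)]$, then Eq.~(\ref{eq:count}) holds for every $\lambda$ and every nonempty sector.
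\end{lemma}

\begin{proof}
A \emph{move} changes one asset $i$ from $x_i^0$ to another position $v$. It has charge $d=a_i(v)-a_i(x_i^0)$ and cost $c=e_i(v)-e_i(x_i^0)$. There are at most $t$ possible charges. Since $\x^0$ minimizes $\ell$ on $S$, any set of moves on distinct assets with total charge zero has nonnegative total cost.

For each $d$, let $\theta_d$ be the least number such that at least $g$ distinct assets have a move of charge $d$ and cost at most $\theta_d$. Put $\theta_d=\infty$ if there is no such number. The \emph{reduced cost} of a move is $\hat c=\max(c-\theta_d,0)$.

Split the moves leading from $\x^0$ to $\x\in S$ into blocks of total charge zero and size at most $g$. Consider a move with finite $\theta_d$, in a block of total cost $c_{\rm bl}$. The rest of the block occupies at most $g-1$ assets. We can thus replace the move by one of the same charge and cost at most $\theta_d$, keeping the assets distinct. It follows that $c_{\rm bl}-c+\theta_d\ge0$. Since also $c_{\rm bl}\ge0$, every move satisfies $\hat c\le c_{\rm bl}$. The block costs add up to $u(\x)$, so
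\begin{equation}
\sum_{\text{moves of }\x}\hat c\le g\,u(\x).
\end{equation}

Put $w=2gT$. Insert this bound in the left side of Eq.~(\ref{eq:count}), and extend the sum to all portfolios. The result is at most
\[
\prod_i\Big(1+\sum_{\text{moves of }i}e^{1-\hat c/w}\Big)\le\exp\Big(e\sum_{\text{all moves}}e^{-\hat c/w}\Big).
\]
Fix $d$. Fewer than $g$ assets have a move of charge $d$ with cost below $\theta_d$. For each integer $j\ge0$, at most $n(w)$ assets have one with cost in $[\theta_d+jw,\theta_d+(j+1)w]$. Each asset has fewer than $q$ moves. The exponent is therefore at most
\[
e\,tq\Big[g+\frac{n(w)}{1-e^{-1}}\Big]\le R .\qedhere
\]
\end{proof}

\section{Fluctuations under conserved charges}

The next lemma shows that conditioning on the charges increases the variance by at most a constant factor. For a single cardinality constraint, sharp covariance bounds are known~\cite{cesari}.

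\begin{lemma}\label{lem:fluct}
For any $\lambda$, $T$ and sector, two independent samples of $P$ satisfy
\[
\langle|\phi(\x)-\phi(\x')|^2\rangle\le Ks^2\langle\dist(\x,\x')\rangle .
\]
\end{lemma}

\begin{proof}
Condition on all the unordered pairs $\{x_i,x_i'\}$. Let $D$ be the set of assets where the samples differ, and suppose that $n=|D|\ge1$. Fix one compatible pair $\mathbf z,\mathbf z'\in S$. For $i\in D$, put
\[
d_i=a_i(z_i)-a_i(z_i'),\qquad f_i=\phi_i(z_i)-\phi_i(z_i').
\]
Let $\sigma_i=1$ if $x_i=z_i$, and $\sigma_i=-1$ otherwise. Since $\sum d_i=0$, both samples lie in $S$ exactly when $\sum\sigma_id_i=0$. The product $P(\x)P(\x')$ is the same for all these sign vectors, so $\sigma$ is uniform among them. It suffices to prove
\begin{equation}\label{eq:signs}
\mathbb E\Big|\sum_{i\in D}\sigma_if_i\Big|^2\le Kns^2 .
\end{equation}
For $m=0$ the signs are independent, and this holds with $K=1$.

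Group $D$ into at most $t$ classes according to the value $d$ of $d_i$. Let $n_d$ be the size of a class and $M_d$ the sum of its signs. Given $M=(M_d)$, the classes are independent and the signs within each class are exchangeable. The conditional mean of $\sum\sigma_if_i$ thus has norm at most $s\|M\|_1$. In a class with $n_d\ge2$, the signs have a common variance $V_d\le1$ and covariances $-V_d/(n_d-1)$. That class contributes at most $n_d^2s^2/(n_d-1)\le2n_ds^2$ to the conditional variance, and a singleton contributes nothing. Hence
\begin{equation}\label{eq:split}
\mathbb E\Big|\sum\sigma_if_i\Big|^2\le2ns^2+s^2\,\mathbb E\|M\|_1^2 .
\end{equation}

The vector $M$ lies in the kernel $\{M:\sum_dM_d\,d=0\}$. A \emph{circuit} is a nonzero integer kernel vector with minimal support and coprime entries. Its support has at most $m+1$ elements and determines it up to sign, so there are at most $2t^{m+1}$ circuits. Each circuit $\chi$ has $\|\chi\|_1\le g$. To see this, apply the block property to the list with $|\chi_d|$ copies of ${\rm sign}(\chi_d)\,d$. Any block gives a nonzero integer multiple of $\chi$, of $1$-norm at most $g$.

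Write $z\sqsubseteq M$ if $z_dM_d\ge0$ and $|z_d|\le|M_d|$ for all $d$. Every kernel vector $M$ is a sum of at most $t$ terms $\alpha\chi\sqsubseteq M$, with $\alpha>0$ and $\chi$ a circuit~\cite{rockafellar}. Let $I\ge0$ be the largest integer such that $2I\chi\sqsubseteq M$ for some circuit, with $I=0$ if there are no circuits. Each coefficient $\alpha$ is below $2(I+1)$, so
\begin{equation}\label{eq:MI}
\|M\|_1\le2tg(I+1).
\end{equation}

It remains to bound $I$. The probability of a kernel vector $M$ is proportional to $\prod_db_d(M_d)$, where $b_d(z)=\binom{n_d}{(n_d+z)/2}$. For $2\le z\le n_d$ with the parity of $n_d$,
\[
\frac{b_d(z)}{b_d(z-2)}=\frac{n_d+1-(z-1)}{n_d+1+(z-1)}\le e^{-2(z-1)/(n_d+1)} .
\]
Multiplying these ratios shows that lowering $|M_d|$ by at least $2j$ raises $b_d$ by a factor of at least $e^{2j^2/(n_d+1)}\ge e^{j^2/n}$.

Fix a circuit $\chi$ and an integer $j\ge1$. On the event $2j\chi\sqsubseteq M$, apply the translation $M\mapsto M-2j\chi$. It is injective and preserves both the kernel and the parities. It increases no $|M_d|$, and lowers at least one by $2j$ or more. The event therefore has probability at most $e^{-j^2/n}$. A union bound gives
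\[
\Pr[I\ge j]\le2t^{m+1}e^{-j^2/n}.
\]
Integrating this tail, $\mathbb EI^2\le n\Lambda$ with $\Lambda=1+\ln(2t^{m+1})$. Thus $\mathbb E(I+1)^2\le4n\Lambda$, and Eqs.~(\ref{eq:split}) and (\ref{eq:MI}) yield Eq.~(\ref{eq:signs}).
\end{proof}

\section{Convergence of training}

The following argument is the usual analysis of the generalized conditional gradient method~\cite{bach}, adapted to our setting.

\begin{lemma}\label{lem:train}
Suppose that $\operatorname{tr}\Cov\phi\le\beta T$ for every $\lambda\in\mathbb R^r$, and let $\kappa=1+L\beta$. Start in the convex hull of $\phi(S)$. After $k\ge\kappa\ln[2\kappa(\Omega/T+N\ln q)]$ updates, $|\bar\phi-y|^2\le\beta T$.
\end{lemma}

\begin{proof}
For $y$ in that convex hull, let $\psi(y)$ be the minimum of $\mathbb E_Q[\sum_ih_i+T\ln Q]$ over distributions $Q$ on $S$ with $\mathbb E_Q\phi=y$. This function is closed and convex. By the Gibbs variational principle, $\psi(y')+\lambda\cdot y'$ is minimized at $y'=\bar\phi$, with value $-T\ln\sum_Se^{-\ell/T}$. The convex conjugate of $\psi$ therefore has Hessian $\Cov\phi/T$, whose norm is at most $\beta$. A closed convex function whose conjugate has a $\beta$-Lipschitz gradient is $1/\beta$-strongly convex~\cite{rw}.

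Let $\Psi=\psi+\Phi$, with minimum $\Psi_*$. For $\lambda=\nabla\Phi(y)$, set
\[
G=\psi(y)+\lambda\cdot y-\psi(\bar\phi)-\lambda\cdot\bar\phi .
\]
Strong convexity gives $G\ge|\bar\phi-y|^2/2\beta$. Bounding $\Phi$ below by its tangent at $y$ gives $G\ge\Psi(y)-\Psi_*$.

Put $\alpha=1/\kappa$ and $y^+=y+\alpha(\bar\phi-y)$. Smoothness of $\Phi$ and strong convexity of $\psi$ imply
\[
\Psi(y^+)\le\Psi(y)-\alpha G+\frac\alpha2\Big(L\alpha-\frac{1-\alpha}\beta\Big)|\bar\phi-y|^2 .
\]
The bracket vanishes by the choice of $\kappa$. So each update multiplies $\Psi-\Psi_*$ by at most $1-\alpha$, and $G\le\kappa[\Psi(y)-\Psi_*]$ at every iterate.

Jensen's inequality gives $\Psi\le\max H$. The entropy of $Q$ is at most $N\ln q$ and $|\phi(\x)-y|\le Ns$, so
\[
\Psi\ge\min H-LN^2s^2/2-TN\ln q .
\]
The initial value of $\Psi-\Psi_*$ is thus at most $\Omega+TN\ln q$. After $k$ updates,
\[
|\bar\phi-y|^2\le2\beta\kappa e^{-k/\kappa}(\Omega+TN\ln q)\le\beta T.\qedhere
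\]
\end{proof}

Rounding errors are not amplified. If an update uses the mean of a distribution $Q$ on $S$ in place of $P$, the bound on $\Psi(y^+)$ increases by at most $\alpha T\,{\rm KL}(Q\|P)$. Polynomially many bits in the conditional probabilities therefore suffice.

\section{Crowding under disorder}

\begin{lemma}\label{lem:crowd}
Let the $h_i$ be independent. Suppose that each difference $h_i(v)-h_i(v')$, $v\ne v'$, falls in any given closed interval of length $w$ with probability at most $p$. Then, for every integer $k\ge1$,
\[
\Pr[n(w)\ge k]\le\Big(\frac{9q^2Np}k\Big)^k\max(1,p^{-r-1}).
\]
\end{lemma}

\begin{proof}
There are at most $(eNq^2/k)^k$ ways to choose $k$ distinct assets and an ordered pair of distinct positions for each. Fix one choice. Let $\xi_j$ and $f_j$ be the corresponding differences of local energies and of exposures. These assets are crowded in one interval exactly when the polyhedron
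\[
\{(\lambda,c)\in\mathbb R^{r+1}:0\le\xi_j+\lambda\cdot f_j-c\le w,\ j=1,\dots,k\}
\]
is nonempty.

A nonempty polyhedron has a minimal face. On it, a set $A$ of at most $r+1$ constraints is tight, and the vectors $(f_j,-1)$ with $j\in A$ form a basis of the span of all $k$ such vectors. There are at most $3^k$ ways to choose $A$ and the tight side of each of its constraints.

Fix such a choice and condition on the $\xi_j$ with $j\in A$. The tight equations then determine $\lambda\cdot f_j-c$ for every $j$. Each remaining $\xi_j$ must fall in a specified interval of length $w$. By independence, this has probability at most $p^{k-|A|}\le p^k\max(1,p^{-r-1})$. A union bound and $3e<9$ complete the proof.
\end{proof}

\end{document}
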